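# A short proof of the Kuijlaars–Vanlessen universality theorem, with its error terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Vanlessen used Riemann–Hilbert analysis to prove sine and Bessel universality, with rate $1/n$, for the modified Jacobi unitary ensemble. We give an elementary proof of their full theorem. It rests on one inequality between reproducing kernels, proved by orthogonal projection and linear interpolation. The modifying factor need only be $C^2$ rather than analytic.

## 1. Introduction

A *weight* is a positive integrable function on $(-1,1)$. Integrals without limits are over this interval. Let $\mathcal P_n$ be the space of real polynomials of degree less than $n$. For a weight $w$ with orthonormal polynomials $p_j^w$, put
$$
k_n^w(x,y)=\sum_{j=0}^{n-1}p_j^w(x)p_j^w(y),\qquad K_n(x,y)=\sqrt{w(x)w(y)}\;k_n^w(x,y).
$$
The first kernel has the reproducing property $\int k_n^w(x,t)f(t)w(t)\,dt=f(x)$ for $f\in\mathcal P_n$. The second is the eigenvalue correlation kernel of the unitary ensemble with weight $w$. We also write
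$$
\xi(x)=\frac1{\pi\sqrt{1-x^2}},\qquad
\mathbb J_\alpha(u,v)=\frac{J_\alpha(\sqrt u)\sqrt v\,J_\alpha'(\sqrt v)-J_\alpha(\sqrt v)\sqrt u\,J_\alpha'(\sqrt u)}{2(u-v)}.
$$
Such quotients are defined on the diagonal by continuity.

**Theorem 1.** *Let $w(x)=(1-x)^\alpha(1+x)^\beta h(x)$, where $\alpha,\beta>-1$ and $h\in C^2[-1,1]$ is strictly positive. As $n\to\infty$, the following hold.*

*(a) Uniformly for $x$ in compact subsets of $(-1,1)$,*
$$\frac1nK_n(x,x)=\xi(x)+O\Big(\frac1n\Big).$$

*(b) Uniformly for $x$ in compact subsets of $(-1,1)$ and $u,v$ in compact subsets of $\mathbb R$,*
$$\frac1{n\xi(x)}K_n\Big(x+\frac u{n\xi(x)},\,x+\frac v{n\xi(x)}\Big)=\frac{\sin\pi(u-v)}{\pi(u-v)}+O\Big(\frac1n\Big).$$

*(c) Uniformly for $u,v$ in bounded subsets of $(0,\infty)$,*
$$\frac1{2n^2}K_n\Big(1-\frac u{2n^2},\,1-\frac v{2n^2}\Big)=\mathbb J_\alpha(u,v)+O\Big(\frac{u^{\alpha/2}v^{\alpha/2}}n\Big).$$

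### Previous results

For $h\equiv1$ the limits are classical; see Nagao and Wadati [9]. For real analytic $h$, Theorem 1 is the main theorem of Kuijlaars and Vanlessen [5, Theorem 1.1]. Their proof depends on the Deift–Zhou steepest descent analysis carried out in [4]. That analysis requires a contour deformation, a global parametrix built from the Szegő function, Bessel parametrices at both endpoints, and estimates for a small-norm Riemann–Hilbert problem. Its $\bar\partial$ extension gives asymptotics of the polynomials for finitely smooth $h$; see Yattselev [14] and Trogdon [13].

The simplest known approach to the *limits* in Theorem 1 is Lubinsky's comparison method [6, 7]. It covers much more general measures, but it gives no rate and takes the limits for the reference weight as known. Its basic inequality bounds the off-diagonal relative error by the square root of the diagonal one, so even a diagonal error $1/n$ would yield only $n^{-1/2}$.

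Eichinger, Lukić and Woracek [2] give necessary and sufficient conditions for the existence of universality limits. Bessonov [1] obtains rates on the unit circle for the whole Szegő class; for smooth weights his bound is $n^{-1/2}$. Lubinsky's survey [8, §2] records the rates of [5] as the best known for Jacobi weights.

### What is new

The main contribution is the proof. I know of no earlier proof of the full theorem, error terms included, that avoids Riemann–Hilbert analysis. The key is Lemma 2, a comparison inequality with no square-root loss. We apply it with the Chebyshev weight in the bulk and with the Jacobi weight at the edge. As a by-product, $C^2$ replaces analyticity.

We need no asymptotics or bounds for the individual polynomials $p_j^w$, and we compute both reference kernels here. Beyond calculus and trigonometry, we quote only:

- the Christoffel–Darboux formula;
- the explicit series and norm of the Jacobi polynomials, and the series defining $J_\alpha$;
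- the estimate $\Gamma(n+a)/\Gamma(n+b)=n^{a-b}(1+O(1/n))$.

Several ideas have antecedents. Comparing kernels through the $L^2$ norm of their difference is Lubinsky's idea [6]. Nevai [10] used the concentration given by the Christoffel–Darboux formula to compare the Christoffel functions of two weights. The polynomial multiplier $s$ below follows Freud's treatment of Christoffel functions; see [11]. Step 1 of the lemma was suggested by Kerzman and Stein's comparison of an orthogonal projection with an explicit oblique one [3].

## 2. The comparison lemma

Fix a reference weight $w_0$, and write $p_j=p_j^{w_0}$ and $k_n=k_n^{w_0}$. The Christoffel–Darboux formula [12, §3.2] states that
$$
(x-t)\,k_n(x,t)=a_n\big(p_n(x)p_{n-1}(t)-p_{n-1}(x)p_n(t)\big),\qquad a_n=\int t\,p_np_{n-1}w_0\,dt. \tag{1}
$$
By Cauchy–Schwarz, $|a_n|\le1$.

**Lemma 2.** *Let $w=gw_0$ be a second weight, and let $I\subset[-1,1]$ be a compact interval. Suppose that*

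1. *$g$ is positive and $C^2$ on a neighbourhood of $I$ in $[-1,1]$;*
2. *there is a real polynomial $s$, of degree $d$ and without zeros in $I$, such that*
$$\sup_j\int p_j^2\,\Big(g+\frac{s^2}g\Big)w_0\,dt<\infty.$$

*Put $\rho_n=\big(\sum_{j=n-1}^{n+d}p_j^2\big)^{1/2}$. Then there is a constant $C$ such that, for all $n\ge1$ and $x,y\in I$,*
$$
\Big|\sqrt{g(x)g(y)}\;k_n^w(x,y)-k_n(x,y)\Big|\le C\rho_n(x)\rho_n(y). \tag{2}
$$

**Proof.** Write $\rho=\rho_n$, $k_x=k_n(x,\cdot)$, $k_x^+=k_{n+d}(x,\cdot)$ and $\varphi=s/g$. Inner products and norms are those of $L^2(w)$. Constants $C$ do not depend on $n$, on $x,y\in I$, or on $t\in(-1,1)$. We shall estimate the polynomial
$$D_x=g(x)\,k_n^w(x,\cdot)-k_x\in\mathcal P_n.$$

By (1) and Cauchy–Schwarz,
$$
|(t-x)k_x(t)|\le\rho(x)\rho(t),\qquad |k_x^+(t)-k_x(t)|\le\rho(x)\rho(t). \tag{3}
$$
By orthonormality and hypothesis 2,
$$
\int\rho^2\,(1+g+\varphi^2g)\,w_0\,dt\le C. \tag{4}
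$$
Let $b=(g(y)-g(x))/(y-x)$, or $b=g'(x)$ if $y=x$, and put $E(t)=g(t)-g(x)-b(t-x)$. Then $|b|\le C$, and
$$
|\varphi(t)-\varphi(x)|\le C(1+|\varphi(t)|)\,|t-x|,\qquad |E(t)|\le C(1+g(t))\,|t-x|\,|t-y|. \tag{5}
$$
For $t$ near $I$, these follow from the mean value theorem and the error bound for linear interpolation. For the remaining $t$ they hold because $|t-x|$ and $|t-y|$ are bounded below.

*Step 1: the norm of $D_x$.* Let $F_x=\varphi k_x^+/\varphi(x)$, which lies in $L^2(w)$ by hypothesis 2. If $f\in\mathcal P_n$, then $sf\in\mathcal P_{n+d}$, so
$$
\langle F_x,f\rangle=\frac1{\varphi(x)}\int k_x^+\,sf\,w_0\,dt=g(x)f(x).
$$
Thus the orthogonal projection of $F_x$ onto $\mathcal P_n$ is $g(x)k_n^w(x,\cdot)$. Consequently $D_x$ is the projection of
$$
F_x-k_x=\frac{\varphi\,(k_x^+-k_x)+(\varphi-\varphi(x))\,k_x}{\varphi(x)}.
$$
Since $|\varphi|$ is bounded below on $I$, (3) and (5) give $|F_x-k_x|\le C\rho(x)(1+|\varphi|)\rho$. By (4),
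$$
\|D_x\|\le\|F_x-k_x\|\le C\rho(x). \tag{6}
$$

*Step 2: the value $D_x(y)$.* The reproducing property of $k_n^w$ gives
$$
\langle D_x,D_y\rangle=g(y)D_x(y)-\langle D_x,k_y\rangle
=g(y)D_x(y)-g(x)k_y(x)+\int k_xk_y\,g\,w_0\,dt.
$$
Substituting $k_y(x)=\int k_xk_yw_0\,dt$, we obtain
$$
g(y)D_x(y)=\langle D_x,D_y\rangle-\int\big(g(t)-g(x)\big)\,k_xk_y\,w_0\,dt. \tag{7}
$$
By (6), $|\langle D_x,D_y\rangle|\le C\rho(x)\rho(y)$. In the integral, write $g(t)-g(x)=b(t-x)+E(t)$. With respect to $w_0$, the polynomial $k_y$ reproduces $p_{n-1}$ and is orthogonal to $p_n$. Hence (1) gives
$$
\Big|\int(t-x)\,k_xk_y\,w_0\,dt\Big|=|a_np_n(x)p_{n-1}(y)|\le\rho(x)\rho(y).
$$
By (5), (3) and (4),
$$
\int|E\,k_xk_y|\,w_0\,dt\le C\rho(x)\rho(y)\int(1+g)\rho^2w_0\,dt\le C\rho(x)\rho(y).
$$
As $g$ is bounded below on $I$, (7) yields
$$|g(x)k_n^w(x,y)-k_n(x,y)|=|D_x(y)|\le C\rho(x)\rho(y).$$
By symmetry the same bound holds with $g(y)$ in place of $g(x)$. Since $\sqrt{g(x)g(y)}$ lies between $g(x)$ and $g(y)$, (2) follows. $\square$

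## 3. The bulk: proof of (a) and (b)

Take $w_0=\xi$, so that $p_0=1$ and $p_j(\cos\theta)=\sqrt2\cos j\theta$ for $j\ge1$. Let $I\subset(-1,1)$ be a compact interval. Put $g=w/\xi$ and $s(t)=(1-t^2)^\ell$, where $\ell$ is a positive integer with $2\ell>\max(\alpha,\beta)$.

Hypothesis 1 of Lemma 2 is clear. Hypothesis 2 holds because $p_j^2\le2$ and both $w$ and $s^2\xi^2/w$ are integrable. Since $\rho_n$ is uniformly bounded, the lemma gives
$$K_n(x,y)=\sqrt{\xi(x)\xi(y)}\;k_n(x,y)+O(1),\qquad x,y\in I.$$

With $\theta=\arccos x$ and $\tau=\arccos y$, we have $k_n(x,y)=S(\theta-\tau)+S(\theta+\tau)$, where $S$ is the Dirichlet kernel
$$
S(z)=\frac12+\sum_{j=1}^{n-1}\cos jz=\frac12\cot\frac z2\,\sin nz-\frac12\cos nz.
$$
The function $\frac12\cot\frac z2-\frac1z$ is bounded for $|z|\le\pi$, and $\theta+\tau$ stays in a compact subset of $(0,2\pi)$. Therefore, uniformly for $x,y\in I$,
$$
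\frac1nK_n(x,y)=\sqrt{\xi(x)\xi(y)}\;\frac{\sin n(\theta-\tau)}{n(\theta-\tau)}+O\Big(\frac1n\Big). \tag{8}
$$
Setting $y=x$ proves (a).

For (b), choose $I$ with the given compact set in its interior, and put $x_u=x+u/(n\xi(x))$. For large $n$, both $x_u$ and $x_v$ lie in $I$. Since $\arccos'=-\pi\xi$, Taylor's formula gives, uniformly,
$$
n(\arccos x_u-\arccos x_v)=-\pi(u-v)+O(1/n),\qquad \sqrt{\xi(x_u)\xi(x_v)}=\xi(x)+O(1/n).
$$
The function $(\sin z)/z$ is even and Lipschitz, so (8) at $(x_u,x_v)$ proves (b). $\square$

## 4. The edge: proof of (c)

Now take $w_0(t)=(1-t)^\alpha(1+t)^\beta$, and put $\lambda=\alpha+\beta+1$. Lemma 2 applies with $g=h$, $s=1$ and $I=[-1,1]$, because $h$ and $1/h$ are bounded. Here $\rho_n^2=p_{n-1}^2+p_n^2$. Fix $R>0$ and let
$$x=1-\frac u{2n^2},\qquad y=1-\frac v{2n^2},\qquad 0<u,v\le R.$$
All error terms below are uniform in $u,v$. By continuity we may assume $u\ne v$.

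*Step 1: eliminating $p_{n-1}$ from (1).* We derive the classical differentiation formula for $q=(1-t^2)p_n'$. For $f\in\mathcal P_n$, integration by parts gives
$$
\int(q+ntp_n)f\,w_0\,dt=\int p_n\Big[(t^2-1)f'+\big((n+\lambda+1)t+\alpha-\beta\big)f\Big]w_0\,dt.
$$
There are no boundary terms because $\alpha,\beta>-1$. The bracket differs from $(2n+\lambda)tf$ by an element of $\mathcal P_n$, so the right side equals $(2n+\lambda)\int tp_nfw_0\,dt$.

The polynomial $q+ntp_n$ has degree at most $n$. Taking $f=p_0,\dots,p_{n-1}$ therefore shows that, for some constant $\kappa_n$,
$$q+ntp_n=(2n+\lambda)a_np_{n-1}+\kappa_np_n.$$
Substituting for $a_np_{n-1}$ in (1) gives
$$
(2n+\lambda)\,k_n(x,y)=\frac{p_n(x)q(y)-q(x)p_n(y)}{x-y}-n\,p_n(x)p_n(y). \tag{9}
$$

*Step 2: the power series of $p_n$.* By [12, (4.21.2) and (4.3.3)], the Jacobi polynomial of degree $n$ and its squared norm in $L^2(w_0)$ are
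$$
\binom{n+\alpha}n\,{}_2F_1\Big(-n,n+\lambda;\alpha+1;\frac{1-x}2\Big)
\quad\text{and}\quad
\frac{2^\lambda\,\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+\lambda)\,n!\,\Gamma(n+\lambda)}.
$$
Thus $p_n(x)=A_nG_n(u)$, where $A_n>0$ and
$$
A_n^2=2^{\alpha-\beta-1}(2n+\lambda)\frac{\Gamma(n+\alpha+1)\Gamma(n+\lambda)}{n!\,\Gamma(n+\beta+1)}=2^{\alpha-\beta}n^{2\alpha+1}\big(1+O(1/n)\big), \tag{10}
$$
$$
G_n(u)=\sum_{m\ge0}\frac{c_{n,m}\,(-u/4)^m}{2^\alpha\,m!\,\Gamma(m+\alpha+1)},\qquad c_{n,m}=\prod_{i=0}^{m-1}\Big(1-\frac in\Big)\Big(1+\frac{\lambda+i}n\Big).
$$
Replacing every $c_{n,m}$ by $1$ gives the entire function $G(u)=u^{-\alpha/2}J_\alpha(\sqrt u)$. Moreover,
$$|c_{n,m}-1|\le\frac{m(m+|\lambda|)\,e^{m+|\lambda|}}n.$$
For $m>n$ this holds because $c_{n,m}=0$. For $m\le n$, use $|\prod(1+\varepsilon_i)-1|\le\sigma e^\sigma$, where $\sigma=\sum|\varepsilon_i|\le m(m+|\lambda|)/n$.

The factorials in the series dominate this bound, also after termwise differentiation. Hence, uniformly on $[0,R]$,
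$$
G_n^{(r)}=G^{(r)}+O(1/n),\qquad r=0,1,2. \tag{11}
$$
Since also $p_{n-1}(x)=A_{n-1}G_{n-1}\big(u(n-1)^2/n^2\big)$, (10) and (11) give
$$
\rho_n(x)\rho_n(y)=O(A_n^2). \tag{12}
$$

*Step 3: the kernel.* Put $H_n(u)=u\big(1-\frac u{4n^2}\big)G_n'(u)$ and $H(u)=uG'(u)$. By the chain rule, $q(x)=-2A_nH_n(u)$. Define
$$
B_n(u,v)=\frac{G_n(u)H_n(v)-H_n(u)G_n(v)}{u-v},\qquad B(u,v)=\frac{G(u)H(v)-H(u)G(v)}{u-v}.
$$
Both numerators vanish at $u=v$. By (11), their $u$-derivatives are bounded on $[0,R]^2$ and differ by $O(1/n)$. The mean value theorem gives $B=O(1)$ and $B_n=B+O(1/n)$. Also $\sqrt u\,J_\alpha'(\sqrt u)=u^{\alpha/2}\big(\alpha G(u)+2H(u)\big)$, so
$$\mathbb J_\alpha(u,v)=(uv)^{\alpha/2}B(u,v).$$

Now combine Lemma 2 with (9) and (12), using $x-y=(v-u)/(2n^2)$:
$$
\frac{\sqrt{h(x)h(y)}\;k_n^w(x,y)}{2n^2}=\frac{2A_n^2}{2n+\lambda}B_n(u,v)+O\Big(\frac{A_n^2}{n^2}\Big)=\frac{A_n^2}n\Big(B(u,v)+O\Big(\frac1n\Big)\Big).
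$$
Finally, $w_0(x)=2^{\beta-\alpha}n^{-2\alpha}u^\alpha\big(1-\frac u{4n^2}\big)^\beta$, so (10) gives
$$\sqrt{w_0(x)w_0(y)}=\frac n{A_n^2}\,(uv)^{\alpha/2}\big(1+O(1/n)\big).$$
Multiplying the last two displays, we obtain
$$\frac1{2n^2}K_n(x,y)=\mathbb J_\alpha(u,v)+O\Big(\frac{(uv)^{\alpha/2}}n\Big),\qquad 0<u,v\le R.$$
This proves (c) and completes the proof of Theorem 1. $\square$

## 5. Two remarks

**More general weights in the bulk.** Section 3 proves (8) for any weight $w$ that is $C^2$ near $I$ and satisfies $s^2/w\in L^1(-1,1)$ for some polynomial $s$ without zeros in $I$. One applies Lemma 2 with the multiplier $(1-t^2)s$. Thus the rate $1/n$ persists when $w$ has finitely many jumps or integrable power-type zeros and singularities away from $I$.

**Lipschitz continuity of $h$ is not enough.** Take $w_0=\xi$, $g(t)=1+|t|$, $s=1$ and $x=y=0$. The proofs of (6) and (7) need only that $g$ is Lipschitz. Hence $D_0(0)=O(1)-\int|t|\,k_n(0,t)^2\xi(t)\,dt$.

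For $n\ge2$, let $m$ be the odd one of $n-1$ and $n$. Formula (1) gives $k_n(0,\sin\theta)^2=\sin^2m\theta/\sin^2\theta$, so the integral equals
$$\frac2\pi\int_0^{\pi/2}\frac{\sin^2m\theta}{\sin\theta}\,d\theta=\frac2\pi\sum_{j=1}^m\frac1{2j-1}=\frac{\log n}\pi+O(1).$$
Therefore $K_n(0,0)=n/\pi-\pi^{-2}\log n+O(1)$, and (a) fails for this weight.
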